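\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Area}{\operatorname{Area}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A Slicing Proof of the Properly Embedded Case of do Carmo's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Niu's theorem that, in every dimension, a noncompact properly embedded Euclidean hypersurface with nonzero constant mean curvature has infinite Morse index.

We slice the mean convex side by parallel lines. One application of the divergence theorem controls the short chords, and the enclosed volume controls the long ones. This gives a uniform area bound wherever the hypersurface is stable, which is incompatible with the exponential area growth that stability forces. The second fundamental form is never differentiated.
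\end{abstract}

\section{Introduction}

Do Carmo \cite{dC} asked whether stability forces a complete noncompact hypersurface of constant mean curvature (CMC) in $\R^{n+1}$ to be minimal. For properly embedded hypersurfaces, Niu \cite{Niu} recently gave a positive answer in all dimensions, assuming only finite Morse index. The purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[Niu]\label{thm:main}
Suppose that $\Sigma^n\subset\R^{n+1}$, $n\ge2$, is a smooth properly embedded hypersurface which is connected, complete, noncompact, two-sided and without boundary. If $\Sigma$ has constant mean curvature $H$ and finite Morse index, then $H=0$.
\end{theorem}

For immersions, the conclusion is known in low dimensions. See Frensel \cite{Fre} for $n=2$, Cheng \cite{Cheng} and Elbert--Nelli--Rosenberg \cite{ENR} for $n=3,4$, Chen--Hong--Li \cite{CHL} and Miranda \cite{Mir} for $n=5$, and Wang \cite{Wang} for $n\le6$. Alencar--do Carmo \cite{AdC} proved it in every dimension under polynomial volume growth.

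When $\Sigma$ is properly embedded, has bounded curvature and has $H\ne0$, its mean convex side contains a collar of fixed width, so area is controlled by ambient volume. This is due to Meeks--Tinaglia \cite{MT} and Ilias--Nelli--Soret \cite{INS}, and the latter authors deduced Theorem~\ref{thm:main} for bounded curvature. Niu replaces the fixed width by the inscribed radius and proves a distributional Jacobi inequality for its reciprocal. That step requires a semiconvexity lemma, Alexandrov's differentiability theorem, Brendle's two-point computation \cite{Bre}, and Simons' identity.

We keep from these works the idea of comparing area with enclosed volume, but we measure thickness along a fixed direction. None of the four tools just listed is then needed. Their place is taken by the mean curvature equation for graphs, integrated by parts once. Apart from calculus for Lipschitz functions, we quote only the separation theorem and the monotonicity formula.

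\medskip

The same proof allows the mean curvature to vary between two positive constants, and it works with any positive multiple of $|A|^2$ in the stability inequality. In particular, it removes the curvature bound from the finite $\delta$-index theorem of Nelli--Pontuale \cite[Theorem~2.5]{NP}; see Remark~\ref{rem:extension}.

\subsection*{Notation and preliminaries}

From now on, $\Sigma$ is a hypersurface as in Theorem~\ref{thm:main} with constant $H\ne0$. Finite index will be used only in the final step. Let $N$ be a unit normal, $A=-DN$ the shape operator, and $H=\frac1n\tr A$. After a dilation and a choice of orientation,
\[
 H=1,\qquad\text{and hence}\qquad |A|^2\ge n.
\]
By the Jordan--Brouwer separation theorem, $\R^{n+1}\setminus\Sigma$ has exactly two components, each with boundary $\Sigma$. The normal $N$ points into one of them, which we call $\Omega$, and $-N$ points into the other. We also write:
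\begin{center}
\begin{tabular}{ll}
$\nabla$ & the gradient on $\Sigma$;\\
$D,\ \dv$ & the Euclidean derivative and divergence;\\
$B_r(p)$ & the open ball in $\R^{n+1}$ with center $p$ and radius $r$;\\
$L_z$ & the vertical line $\{z\}\times\R$, where $z\in\R^n$;\\
$a$ & the vertical component $\langle N,e_{n+1}\rangle$ of the normal;\\
$t_+$ & the positive part $\max\{t,0\}$.
\end{tabular}
\end{center}
Note that $|\nabla a|\le|A|$. The vertical projection $\Sigma\to\R^n$ has Jacobian $|a|$, so the area formula reads
\begin{equation}\label{eq:area-formula}
 \int_{\R^n}\sum_{x\in\Sigma\cap L_z}g(x)\,dz=\int_\Sigma g\,|a|
\end{equation}
for measurable $g\ge0$. Taking for $g$ the indicator function of $\{a=0\}$, we see that almost every $L_z$ is transverse to $\Sigma$.

The mean curvature vector of $\Sigma$ has length $n$. The monotonicity formula \cite[Section~17]{Sim} therefore says that $e^{nr}r^{-n}\Area(\Sigma\cap B_r(p))$ is nondecreasing in $r$. If $\omega_n$ is the volume of the unit ball in $\R^n$, it follows that
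\begin{equation}\label{eq:lower}
 \Area(\Sigma\cap B_1(p))\ge e^{-n}\omega_n\qquad\text{for all }p\in\Sigma.
\end{equation}

The Morse index is the index of the form $\int_\Sigma(|\nabla\varphi|^2-|A|^2\varphi^2)$ on $C_c^\infty(\Sigma)$. We call $\Sigma$ \emph{stable in} an open set $W\subset\R^{n+1}$ if
\begin{equation}\label{eq:stability}
 \int_\Sigma|A|^2\varphi^2\le\int_\Sigma|\nabla\varphi|^2
\end{equation}
for all smooth, or equivalently all Lipschitz, functions $\varphi$ with compact support in $\Sigma\cap W$. Finite index implies stability outside some compact set. Indeed, if there were no such set, infinitely many functions with disjoint supports would violate \eqref{eq:stability}, and the form would be negative definite on their span.

\subsection*{Outline of the proof}

A \emph{chord} is a bounded component of $\Omega\cap L_z$. By \eqref{eq:area-formula}, we can estimate area by counting the endpoints of chords. There are three steps.
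\begin{itemize}
\item The sheets at the two ends of a chord bend toward each other. This gives an integral bound for the reciprocal lengths of the chords (Proposition~\ref{prop:chords}).
\item The lengths of the chords inside a ball integrate to at most its volume. Cauchy--Schwarz and stability then bound the area of $\Sigma$ in a unit ball (Proposition~\ref{prop:area}).
\item Area therefore grows at most polynomially in a stable region, whereas \eqref{eq:stability} and $|A|^2\ge n$ make it grow exponentially.
\end{itemize}

Several ingredients are classical. Integrating the mean curvature equation of a graph goes back to Heinz and Chern \cite{Chern}. Inequality \eqref{eq:monotone} is a weak form of the inequality of Miklyukov, Hwang \cite{Hwa} and Collin--Krust \cite{CK}. Dividing a test function by a positive supersolution is familiar from \cite{FCS}, and cutting off in the tilt of the normal from \cite{SS}. The third step is a local version of the result of \cite{AdC}. What we add is the choice of cutoffs \eqref{eq:psi}, which lets us sum a two-sheet inequality over arbitrarily many sheets with a fixed constant.

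\section{Geometry of vertical chords}\label{sec:chords}

This section does not use stability. Put $T(\xi)=\xi/\sqrt{1+|\xi|^2}$ for $\xi\in\R^n$. Near a point where $a\ne0$, the hypersurface is the graph of a smooth function $u$, with $|a|=(1+|Du|^2)^{-1/2}$. The equation $H=1$ becomes
\begin{equation}\label{eq:cmc}
 \dv T(Du)=n\quad\text{if }a>0,\qquad
 \dv T(Du)=-n\quad\text{if }a<0.
\end{equation}
We begin with a single pair of sheets whose normals face each other.

\begin{lemma}\label{lem:two-sheets}
Let $u<v$ be smooth functions on an open subset of $\R^n$ with $\dv T(Du)\ge n$ and $\dv T(Dv)\le-n$. Set $\ell=v-u$ and $Y=T(Dv)-T(Du)$. For every locally Lipschitz function $\psi$,
\[
 \dv\Bigl(\frac{\psi^2}{\ell}\,Y\Bigr)\le|D\psi|^2-2n\,\frac{\psi^2}{\ell}
 \qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
The matrix $DT(\xi)$ is symmetric, with eigenvalues $(1+|\xi|^2)^{-1/2}$ and $(1+|\xi|^2)^{-3/2}$. Thus $Y=M\,D\ell$, where $M=\int_0^1DT(Du+tD\ell)\,dt$ is symmetric with eigenvalues in $(0,1]$. Since $M\ge M^2$,
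\begin{equation}\label{eq:monotone}
 \langle Y,D\ell\rangle\ge|Y|^2.
\end{equation}
We also have $\dv Y\le-2n$. Therefore
\[
 \dv\Bigl(\frac{\psi^2}{\ell}\,Y\Bigr)
 \le-2n\,\frac{\psi^2}{\ell}
 +2\Bigl\langle D\psi,\frac{\psi Y}{\ell}\Bigr\rangle
 -\Bigl|\frac{\psi Y}{\ell}\Bigr|^2,
\]
and the last two terms add up to at most $|D\psi|^2$.
\end{proof}

We want to sum this inequality over all chords. As $z$ moves, however, a chord can be cut in two by a fold of $\Sigma$. We therefore use nonadjacent pairs of sheets as well, and switch a pair off gradually when another sheet appears between its members.

Let $\mathcal C(z)$ be the set of chords in $L_z$. We write a chord as $(x,y)$, where $x$ is its lower endpoint and $y$ its upper endpoint.

\begin{proposition}\label{prop:chords}
Let $f\ge0$ be a Lipschitz function on $\Sigma$ with compact support in $\{a\ne0\}$. Then
\begin{equation}\label{eq:chords}
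 \int_{\R^n}\sum_{(x,y)\in\mathcal C(z)}
 \frac{\min\{f(x),f(y)\}^2}{|x-y|}\,dz
 \le\frac3n\int_{\{a\ne0\}}\frac{|\nabla f|^2}{|a|}.
\end{equation}
\end{proposition}

A chord with transverse endpoints persists when $z$ is perturbed. Hence the sum in \eqref{eq:chords} is lower semicontinuous in $z$, and in particular measurable. The same applies to the sums over chords in Section~\ref{sec:area}.

\begin{proof}
Let $K$ be the support of $f$. Since $K$ is compact and $a\ne0$ on $K$, each vertical line meets $K$ in finitely many points. By embeddedness and compactness, each point of $\R^n$ lies in an open ball $U$ such that $K\cap(U\times\R)$ is covered by the graphs of smooth functions
\[
 u_1<u_2<\dots<u_m\quad\text{on }U\qquad(m\ge0),
\]
all contained in $\Sigma$. Set $f_i(z)=f(z,u_i(z))$. Call $(i,j)$ a \emph{facing pair} if $i<j$, $a>0$ on the graph of $u_i$, and $a<0$ on the graph of $u_j$. All sums over $(i,j)$ below run over facing pairs. Define
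\begin{equation}\label{eq:psi}
 \psi_{ij}=\Bigl(\min\{f_i,f_j\}-\max_{i<k<j}f_k\Bigr)_+,
\end{equation}
where an empty maximum is $0$, and
\[
 X=\sum_{(i,j)}\frac{\psi_{ij}^2}{u_j-u_i}\,\bigl(T(Du_j)-T(Du_i)\bigr).
\]
Inserting or deleting a sheet with $f_k(z)=0$ does not change $X(z)$. So $X(z)$ is determined by the points of $\Sigma\cap L_z$ where $f>0$, and the definitions over different balls agree. Thus $X$ is a locally Lipschitz vector field on $\R^n$. It vanishes outside the projection of $K$, and hence
\begin{equation}\label{eq:div-zero}
 \int_{\R^n}\dv X\,dz=0.
\end{equation}

We claim that, almost everywhere in $U$,
\begin{equation}\label{eq:counting}
 \sum_{(i,j)}|D\psi_{ij}|^2\le6\sum_k|Df_k|^2.
\end{equation}
Fix a point $z$ where all the $f_k$ and $\psi_{ij}$ are differentiable. If $\psi_{ij}(z)=0$, then $z$ is a minimum point of $\psi_{ij}$, so $D\psi_{ij}(z)=0$. If $\psi_{ij}(z)>0$, choose indices $r$ and $s$ that attain, at $z$, the minimum and the maximum in \eqref{eq:psi}. Near $z$ we have $\psi_{ij}\le f_r-f_s$, with equality at $z$. Hence, at $z$,
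\[
 |D\psi_{ij}|^2=|Df_r-Df_s|^2\le2|Df_r|^2+2|Df_s|^2.
\]
(When $j=i+1$, the terms involving $s$ are omitted.) For such a pair, every value $f_k(z)$ with $i<k<j$ is strictly less than both $f_i(z)$ and $f_j(z)$. Consequently:
\begin{itemize}
\item if $r=i$, then $j$ is the first index after $r$ with $f_j(z)\ge f_r(z)$;
\item if $r=j$, then $i$ is the last index before $r$ with $f_i(z)\ge f_r(z)$;
\item $i$ and $j$ are the nearest indices on the two sides of $s$ whose values at $z$ exceed $f_s(z)$.
\end{itemize}
A given index thus serves as $r$ for at most two pairs, and as $s$ for at most one. This proves \eqref{eq:counting}.

Now let $(x,y)\in\mathcal C(z)$ be a chord with $f(x),f(y)>0$. Since $N$ points into $\Omega$, we have $a(x)>0>a(y)$, and no point of $\Sigma$ lies between $x$ and $y$. The chord therefore corresponds to a facing pair $(i,i+1)$ with $\psi_{i,i+1}(z)=\min\{f(x),f(y)\}$. Moreover, $|Df_k|\le|\nabla f|/|a|$, because the differential of $z\mapsto(z,u_k(z))$ has norm $1/|a|$. We apply Lemma~\ref{lem:two-sheets} to each term of $X$, use \eqref{eq:counting}, and discard the nonpositive terms that do not come from chords. For almost every $z$, this gives
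\[
 \dv X(z)\le6\sum_{x\in K\cap L_z}\frac{|\nabla f(x)|^2}{a(x)^2}
 -2n\sum_{(x,y)\in\mathcal C(z)}\frac{\min\{f(x),f(y)\}^2}{|x-y|}.
\]
Integrating with \eqref{eq:div-zero} and \eqref{eq:area-formula} yields \eqref{eq:chords}.
\end{proof}

\section{The local area estimate}\label{sec:area}

We now combine Proposition~\ref{prop:chords} with stability, and then deduce Theorem~\ref{thm:main}. The letter $C$ denotes constants that depend only on $n$.

\begin{proposition}\label{prop:area}
If $p\in\R^{n+1}$ and $\Sigma$ is stable in $B_3(p)$, then
\[
 \Area(\Sigma\cap B_1(p))\le C.
\]
\end{proposition}

\begin{proof}
Let $B=B_2(p)$, with volume $|B|$, and set
\[
 \varphi(x)=(2-|x-p|)_+^2,\qquad I=\int_\Sigma\varphi,\qquad\tau=\frac1{4(n+1)}.
\]
By properness, $\varphi|_\Sigma$ has compact support and $I<\infty$. Since $\varphi\ge1$ on $B_1(p)$, it suffices to bound $I$. The function $\varphi$ is $4$-Lipschitz on $\R^{n+1}$ and satisfies $|\nabla\varphi|^2\le4\varphi$. Stability therefore gives
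\begin{equation}\label{eq:energy}
 \int_\Sigma|A|^2\varphi^2\le\int_\Sigma|\nabla\varphi|^2\le4I.
\end{equation}
Since $\sum_{k=1}^{n+1}|\langle N,e_k\rangle|\ge1$, we may relabel the coordinates so that
\begin{equation}\label{eq:direction}
 \int_\Sigma\varphi\,|a|\ge\frac I{n+1}=4\tau I.
\end{equation}

To remove the steep part of $\Sigma$, put $f=(1-\tau/|a|)\varphi$ where $|a|>\tau$, and $f=0$ elsewhere. This function is Lipschitz, with compact support in $\{|a|\ge\tau\}$, and
\begin{equation}\label{eq:f}
 0\le f\le\varphi,\qquad(\varphi-f)|a|\le\tau\varphi,\qquad
 |\nabla f|\le|\nabla\varphi|+\tau^{-1}|A|\varphi.
\end{equation}
By \eqref{eq:energy}, the right-hand side of \eqref{eq:chords} is at most $CI$. A chord with $f(x),f(y)>0$ lies in $B$, and distinct chords are disjoint. So the total length of these chords, integrated over $z$, is at most $|B|$. Cauchy--Schwarz and Proposition~\ref{prop:chords} now give
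\begin{equation}\label{eq:J}
 J:=\int_{\R^n}\sum_{(x,y)\in\mathcal C(z)}\min\{f(x),f(y)\}\,dz
 \le|B|^{1/2}(CI)^{1/2}.
\end{equation}

It remains to compare $I$ with $J$. Let $L_z$ be transverse to $\Sigma$. Then $\Omega\cap B\cap L_z$ is a finite union of disjoint open intervals, and each point of $\Sigma\cap B\cap L_z$ is an endpoint of exactly one of them. The endpoints $x,y$ of such an interval satisfy
\[
 \varphi(x)+\varphi(y)\le2\min\{\varphi(x),\varphi(y)\}+4|x-y|.
\]
If an endpoint lies on $\partial B$, the minimum is zero. Otherwise the interval is a chord, and
\[
 \min\{\varphi(x),\varphi(y)\}\le\min\{f(x),f(y)\}+(\varphi-f)(x)+(\varphi-f)(y).
\]
Summing over the intervals and integrating with \eqref{eq:area-formula}, we find
\[
 \int_\Sigma\varphi\,|a|\le2J+2\int_\Sigma(\varphi-f)|a|+4|B|.
\]
By \eqref{eq:direction}, \eqref{eq:f} and \eqref{eq:J}, this implies
\[
 4\tau I\le C\sqrt I+2\tau I+4|B|.
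\]
As $I$ is finite, we conclude that $I\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H\ne0$, and normalize so that $H=1$. Let $R\ge2$ be an integer. The hypersurface is stable outside a compact set, and it is unbounded because it is proper and noncompact. Hence it is stable in $B_{R+3}(p)$ for some $p\in\Sigma$. Write $V(r)=\Area(\Sigma\cap B_r(p))$.

The ball $B_R(p)$ is covered by at most $CR^{n+1}$ unit balls with centers in $B_R(p)$. Proposition~\ref{prop:area} applies to each of them, so $V(R)\le CR^{n+1}$.

On the other hand, for $j=1,\dots,R-1$ we may test \eqref{eq:stability} with the function $\min\{1,(j+1-|x-p|)_+\}$. Since $|A|^2\ge n\ge2$, this gives $2V(j)\le V(j+1)$. Together with \eqref{eq:lower}, we obtain
\[
 2^{R-1}e^{-n}\omega_n\le V(R)\le CR^{n+1}.
\]
This is false for large $R$. Therefore $H=0$.
\end{proof}

\begin{remark}\label{rem:extension}
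The argument also shows that a connected noncompact properly embedded hypersurface without boundary, with $1\le H\le\Lambda$ for a constant $\Lambda$, cannot satisfy
\[
 \varepsilon\int_\Sigma|A|^2\varphi^2\le\int_\Sigma|\nabla\varphi|^2
\]
outside a compact set, for any $\varepsilon>0$. The equations \eqref{eq:cmc} become the inequalities assumed in Lemma~\ref{lem:two-sheets}, so Proposition~\ref{prop:chords} is unchanged. In \eqref{eq:energy}, the curvature term is at most $4I/\varepsilon$, so Proposition~\ref{prop:area} holds with $C=C(n,\varepsilon)$. The lower bound in \eqref{eq:lower} becomes $e^{-n\Lambda}\omega_n$. Finally, cutoffs of width $\varepsilon^{-1/2}$ give $2V(r)\le V(r+\varepsilon^{-1/2})$, which is again exponential growth.
\end{remark}

\paragraph{Disclosure of AI tools.}
The proof and the text of this paper were produced by an AI system.

\end{document}
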